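\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{setup}[tm]{Set-up}
\newtheorem{defi}[tm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\tM}{\widetilde M}
\newcommand{\tw}[1]{\langle -#1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{The Hodge numbers of O'Grady 10 via Salamon's relation}
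\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Cataldo, Rapagnetta and Sacc\`a on the Hodge numbers of O'Grady's tenfold. The exceptional divisor of O'Grady's resolution produces one irreducible summand of the cohomology besides the Verbitsky component, and Salamon's relation leaves no room for another. The Euler number and the second Betti number come out of the argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

O'Grady \cite{OG} constructed a ten-dimensional irreducible holomorphic symplectic manifold by resolving a singular moduli space of sheaves on a K3 surface. He told it apart from the earlier examples by showing that $b_2\geq 24$. Its deformations are said to be of $OG10$-type. Rapagnetta \cite{Ra} proved that $b_2=24$, and Mozgovoy \cite{Mo} found the Euler number $176904$, which was computed again in \cite{HLS}. The remaining Betti and Hodge numbers were determined by de Cataldo, Rapagnetta and Sacc\`a \cite{dCRS}, by means of a refinement of Ng\^o's Support Theorem. This paper gives a short proof of their result.

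\begin{thmA}
A manifold of $OG10$-type has no odd rational cohomology, and
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
b_0=1&b_2=24&b_4=300&b_6=2899&b_8=22150&b_{10}=126156\\
\hline
\end{array}
\]
Its Hodge numbers $h^{p,q}$ with $p\geq q$, listed in rows for $p+q=0,2,\dots,10$, are
\[
\begin{array}{cccccc}
&&&&&1\\
&&&&1&22\\
&&&1&22&254\\
&&1&23&276&2299\\
&1&22&276&2531&16490\\
1&22&254&2299&16490&88024.
\end{array}
\]
\end{thmA}

Here is the argument. The cohomology is a module over the Looijenga--Lunts--Verbitsky (LLV) algebra $\mathfrak{so}(b_2+2)$, so it is a sum of irreducible modules $V_\mu$. The Verbitsky component $V_{(5)}$ occurs once. Take O'Grady's resolution $\tM$ for a very general polarized K3 surface, with transcendental Hodge structure $T$. We use two geometric properties of $\tM$.
\begin{enumerate}
\item The Hodge structure $H^*(\tM)$ is made of summands of $T^{\otimes k}$ with $k\leq5$. This follows from Markman's formula for the diagonal. It implies that each $\mu$ is a partition of an integer $\leq 5$.
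\item The exceptional divisor gives a copy of $\Sym^2\Sym^2T$ in $H^{10}(\tM)$. This implies that some $\mu$ contains the partition $(2,2)$.
\end{enumerate}
Salamon's relation among the Betti numbers says that a certain sum over the summands $V_\mu$ vanishes. By (1), every term except that of $V_{(5)}$ is positive. By (2), the sum can vanish only if $b_2=24$. In that case the terms of $V_{(5)}$ and $V_{(2,2)}$ cancel exactly:
\[
139230\cdot 230=37674\cdot 850 .
\]
So there are no other summands.

The Hodge structure follows as well. In the next statement, $S$ also stands for the graded Hodge structure $H^*(S,\Q)$, and $S^{(k)}$ for its $k$-th symmetric power. We write $\Sch_\lambda$ for the Schur functors, and $\tw{k}$ for the shift and twist $[-2k](-k)$.

\begin{thmB}
Let $S$ be a projective K3 surface, $v'$ a positive Mukai vector with $v'^2=2$, and $L$ a $2v'$-generic polarization. If $X$ is a projective symplectic resolution of $M_{2v',L}(S)$, then there is an isomorphism of graded rational Hodge structures
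\[
\begin{aligned}
H^*(X)\simeq{}& S^{(5)}\oplus \big[S^{(4)}\tw1\big]^{\oplus2}\oplus \Sch_{(2,2)}(S)\tw1\oplus\big[S^{(3)}\tw2\big]^{\oplus2}\oplus\big[\Sch_{(2,1)}(S)\tw2\big]^{\oplus 2}\\
&\oplus[S\otimes S]\tw3\oplus\big[S^{(2)}\tw3\big]^{\oplus3}\oplus\big[S\tw4\big]^{\oplus2}.
\end{aligned}
\]
\end{thmB}

For $S$ of genus two and $v'$ of rank zero, this is the formula of \cite[Theorems B and B$'$]{dCRS}. (Those statements also recall the classical formula of \cite{GS} for the K3$^{[5]}$-type manifold used there for comparison. That manifold plays no role here.) We deduce both theorems from the following one, which is what the argument above proves.

\begin{thmC}
If $X$ is of $OG10$-type, then $b_2(X)=24$ and $H^*(X,\C)\simeq V_{(5)}\oplus V_{(2,2)}$.
\end{thmC}

The decomposition in Theorem C is due to Green, Kim, Laza and Robles \cite[Theorem 3.26]{GKLR}, whose work is the closest to ours and gives the simplest earlier proof of Theorem A that we know. They show that it is the only decomposition compatible with Salamon's relation and with three further theorems: the value of $b_2$, the value of the Euler number, and the vanishing of the odd cohomology, which Floccari, Fu and Zhang \cite{FFZ} proved independently of \cite{dCRS}. The Euler number is a substantial input. It requires either a study of sheaves on reducible and non-reduced curves \cite{Mo}, or the compactified intermediate Jacobian fibration of a cubic fourfold together with Kazarian's count of its $5$-tangent hyperplanes \cite{HLS}. Another route, indicated in \cite[Remark 4.2]{SM}, goes through the $\chi$-independence of BPS cohomology, recently proved in \cite{DHKSV}.

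We use none of these results, and we need neither a Lagrangian fibration nor the Decomposition Theorem. About $OG10$ we assume only its construction, the fibers of the resolution, and O'Grady's inequality $b_2\geq24$ (Fact \ref{og}). The general tools are the LLV algebra and Salamon's relation (Fact \ref{llv}), and a lemma of Markman on Chern classes, which is reproved in the Appendix.

Several ideas are borrowed. Markman's formula \cite{Ma} was used by B\"ulles \cite{Bu} to control the motives of smooth moduli spaces, and in \cite{FFZ} for $\tM$. Property (1) is a cohomological version of their argument, in which we count the factors $T$. The resulting bound on $\mu$ is a case of a conjecture of \cite{GKLR}, suggested there by a motivic heuristic and checked for $OG10$ after the decomposition was known. Restricting the LLV action to the Mumford--Tate algebra is also a method of \cite{GKLR}. Kim and Laza \cite{KL}, extending arguments of Beauville, Guan, Sawon and Kurnosov, combined the conjectural bound with Salamon's relation to bound $b_2$, and Lemma \ref{sal} is a form of their computation. What we add is to prove the bound first, and to observe that with (2) it determines the whole cohomology.

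\section{Notation and preliminaries}

\subsection{General notation and facts}

Varieties are complex, and cohomology has rational coefficients unless we say otherwise. For a smooth variety $U$, we set $H^k_!(U):=\im\,[H^k_c(U)\to H^k(U)]$. This is a polarizable pure Hodge structure of weight $k$. Recall that polarizable pure Hodge structures form a semisimple category.

Let $S$ be a projective K3 surface, and let $T\subset H^2(S)$ be the orthogonal complement of the N\'eron--Severi group. The Hodge structure $T$ is irreducible, and $H^*(S)$ is the direct sum of $T$ and of the span of the algebraic classes.

\begin{defi}
A Hodge structure has \emph{order} $\leq d$ if it is isomorphic to a direct summand of a finite direct sum of Tate twists of the $T^{\otimes k}$ with $0\leq k\leq d$.
\end{defi}

This condition passes to direct sums, subquotients, duals and Tate twists. Bounds on the order add under tensor product. A Hodge structure of odd weight and of order $\leq d$ is zero.

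\subsection{O'Grady's resolution}

\begin{setup}\label{setup}
Let $S$, $v'$ and $L$ be as in Theorem B. Let $M'$ and $M$ be the moduli spaces of $L$-semistable sheaves on $S$ with Mukai vectors $v'$ and $2v'$. Let $\tM\to M$ be the blow up of the reduced singular locus $\Sigma$, let $E$ be the reduced exceptional divisor, and let $f:E\to\Sigma$ be the induced morphism.
\end{setup}

We refer to \cite{Yo,PR} for positivity and genericity. Genericity ensures that a strictly polystable sheaf in $M$ is a sum of two stable sheaves in $M'$. It is automatic in Picard rank one. O'Grady's example is $v'=(1,0,-1)$, for which $M'$ is the Hilbert scheme $S^{[2]}$.

\begin{fact}\label{og} {\rm({\bf The resolution} \cite{OG,LS,PR})}
\begin{enumerate}
\item The variety $M'$ is a smooth projective fourfold, and all its points are stable sheaves. The stable locus of $M$ is $M^s=M\setminus\Sigma$, and $\Sigma=\Sym^2M'$.
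\item Let $\Delta\simeq M'$ be the diagonal of $\Sigma$. Along $\Sigma\setminus\Delta$, the variety $M$ has transversal $A_1$ singularities, so the fibers of $f$ there are smooth rational curves on which $E$ has degree $-2$. The fibers over $\Delta$ are smooth quadric threefolds.
\item The variety $\tM$ is a projective manifold of $OG10$-type, and $b_2(\tM)\geq24$.
\end{enumerate}
\end{fact}

\subsection{The LLV algebra and Salamon's relation}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension ten. Consider the graded Hodge structure
\[
V:=\Q\oplus H^2(X)\oplus\Q(-2),\qquad N:=\dim V=b_2(X)+2,
\]
with the summands in degrees $0,2,4$. Give it the orthogonal sum of the Beauville--Bogomolov form and of a hyperbolic form pairing the two outer summands. Set $\g:=\mathfrak{so}(V)$.

We write $V_\mu$ for the irreducible $\g_\C$-module of highest weight $\mu=(\mu_1,\dots,\mu_r)$, where $r=\lfloor N/2\rfloor$ and $\mu_1\geq\dots\geq\mu_{r-1}\geq|\mu_r|$. Final zeros are omitted. The Casimir operator acts on $V_\mu$ by the scalar
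\[
c(\mu)=\sum_i\mu_i(\mu_i+N-2i).
\]
Our reference for representation theory is \cite{FH}.

\begin{fact}\label{llv} {\rm({\bf The LLV action and Salamon's relation})}
The Lie algebra $\g$ acts on $H^*(X)$, compatibly with deformations of $X$, and the following hold.
\begin{enumerate}
\item The two elements of $\g_\C$ that act on $V^{p,q}$ by $p-1$ and by $q-1$ act on $H^{p,q}(X)$ by $p-5$ and by $q-5$.
\item If we write $H^*(X,\C)=\bigoplus_\mu V_\mu^{\oplus m_\mu}$, then $m_{(5)}=1$.
\item We have $3\sum_k(-1)^k(k-10)^2\,b_k(X)=5\sum_k(-1)^k\,b_k(X)$.
\end{enumerate}
\end{fact}

The action and parts (1) and (2) are due to Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ve}; see \cite[\S2]{GKLR}. Part (3) is due to Salamon \cite{Sa}; see \cite[\S2]{KL} for this form of it.

\begin{lm}\label{sal} {\rm({\bf Salamon's relation, summand by summand}; cf.\ \cite[\S3]{KL})}
Assume that $X$ has no odd cohomology. Set $\delta(\mu):=5N(N-1)-24\,c(\mu)$. Then
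\begin{equation}\label{saleq}
\sum_\mu m_\mu\,\delta(\mu)\dim V_\mu=0 .
\end{equation}
\end{lm}

\begin{proof}
Let $h$ be the sum of the two elements in Fact \ref{llv}.(1). It acts on $H^k(X)$ by $k-10$, so Salamon's relation says that $5-3h^2$ has trace zero on $H^*(X)$. Since $\g_\C$ is simple, the trace forms of its modules are proportional to one another. Taking the trace of the Casimir operator shows that the form of $V_\mu$ is proportional to $c(\mu)\dim V_\mu$. For $V_{(1)}=V_\C$, this number is $N(N-1)$, and $\tr(h^2)=8$. Hence
\[
\tr(h^2\,|\,V_\mu)=\frac{8\,c(\mu)\dim V_\mu}{N(N-1)},
\]
and (\ref{saleq}) follows.
\end{proof}

\section{Two properties of the Hodge structure of \texorpdfstring{$\tM$}{M}}

In this section we work in Set-up \ref{setup}. We prove the two properties listed in the Introduction, as Propositions \ref{upper} and \ref{lower}.

\subsection{The stable locus}

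\begin{lm}\label{mark} {\rm({\bf Markman's lemma} \cite[Lemma 4]{Ma})}
Let $Y$ be a smooth quasi-projective variety, and let $Z\subset Y$ be a smooth closed subvariety of pure even codimension $m\geq2$. Let $A^0\xrightarrow{a_0}A^1\xrightarrow{a_1}A^2$ be a complex of vector bundles on $Y$. Assume that $A^1-A^0-A^2$ has rank $m-2$, and that the cokernels of $a_0^\vee$ and of $a_1$ are line bundles on $Z$. Then $c_m(A^1-A^0-A^2)=[Z]$.
\end{lm}

A proof is given in \S\ref{app}.

\begin{lm}\label{stable} {\rm({\bf Moduli of stable sheaves})}
Let $U$ be $M'$ or $M^s$. Then $H^k_!(U)$ has order $\leq k/2$ for every $k$.
\end{lm}

\begin{proof}
By \cite{Mu}, the variety $U$ is smooth of even dimension $m=2-\chi(F,F)$, for $F\in U$. It need not carry a universal sheaf, so we pass to a bundle of projective spaces, as in \cite[\S3]{Ma}. Write $U=Q/PGL(W)$, where $Q$ is open in a Quot scheme and $Q\to U$ is a principal bundle \cite[Corollary 4.3.5]{HL}. Let $\PP(W)$ be the space of lines in $W$, and consider the smooth projective morphism
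\[
p:P:=(Q\times\PP(W))/PGL(W)\longrightarrow U .
\]
The scalars act trivially on the tensor product of the universal quotient with $\OO_{\PP(W)}(1)$. This sheaf therefore descends to a family $\F$ on $P\times S$, with classifying morphism $p$. By the Leray--Hirsch theorem, $p^*$ is injective on $H^*(U)$. Dually, $p_*:H^*_c(P)\to H^*_c(U)$ is surjective.

\smallskip
\emph{The tautological ring.} Let $R\subset H^*(P)$ be the subalgebra generated by the classes
\[
\int_S\ch_i(\F)\,\gamma,\qquad i\geq0,\quad\gamma\in H^*(S).
\]
If $\gamma$ is algebraic, then so is this class. For $\gamma\in T$, these classes form the image of a morphism of mixed Hodge structures $T(2-i)\to H^{2i-2}(P)$. The generators of degree zero are scalars, and the others have degree at least two. A monomial of degree $k$ thus has at most $k/2$ non-scalar factors, so $R^k$ has order $\leq k/2$. It remains to prove that $p^*H^*_!(U)\subset R$.

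\smallskip
\emph{The diagonal.} Let $Y:=P\times P$ and $Z:=P\times_UP$, so that $Z$ is smooth of codimension $m$. Let $\F_1,\F_2$ be the two pull-backs of $\F$ to $Y\times S$, let $\pi:Y\times S\to Y$ be the projection, and set
\[
K:=R\pi_*R\mathcal Hom(\F_1,\F_2).
\]
The derived fibers of $K$ compute the groups $\Ext^*(F_1,F_2)$, so $K$ is represented by a complex of vector bundles $A^0\to A^1\to A^2$, with $A^1-A^0-A^2$ of rank $m-2$. By stability and Serre duality, $\Ext^0$ and $\Ext^2$ vanish off $Z$ and have dimension one on $Z$. Near a point of $Z$, the complex is therefore the sum of an acyclic complex and of a complex
\[
\OO\xrightarrow{\ x\ }\OO^{m}\xrightarrow{\ y\ }\OO ,
\]
where $x$ and $y$ both have zero set $Z$.

Over the zero scheme of $x$, the generator of the first term gives a homomorphism $\F_1\to\F_2$. It is non-zero on each fiber, so it is an isomorphism, by stability and flatness. The two maps from this scheme to $U$ then agree, so the scheme is contained in $Z$, and hence equals $Z$. Serre duality exchanges $\F_1$ with $\F_2$ and $x$ with $y$, so the zero scheme of $y$ is $Z$ as well. Lemma \ref{mark} now gives $[Z]=c_m(-K)$.

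By Grothendieck--Riemann--Roch, $\ch(K)=\pi_*(\ch(\F_1)^\vee\ch(\F_2)\,\mathrm{td}_S)$ lies in $R\otimes R$. Hence so does $[Z]$, and the correspondence $[Z]_*:H^*_c(P)\to H^*(P)$ has its image in $R$. On the other hand, $[Z]$ is the pull-back of the class of the diagonal of $U$, so $[Z]_*$ is the composition
\[
H_c^*(P)\xrightarrow{\ p_*\ }H^*_c(U)\longrightarrow H^*(U)\xrightarrow{\ p^*\ }H^*(P).
\]
Its image is $p^*H^*_!(U)$.
\end{proof}

\subsection{The exceptional divisor and the upper bound}

\begin{lm}\label{exc}
The Hodge structures $H^k(E)$ are pure of order $\leq4$, and $H^2(E)$ has order $\leq1$.
\end{lm}

\begin{proof}
By Lemma \ref{stable} and Poincar\'e duality, $H^*(M')$ has order $\leq2$. In particular, it is concentrated in even degrees. So $H^*(\Sigma)=\Sym^2H^*(M')$ has order $\leq4$, and $H^2(\Sigma)\simeq H^2(M')$ has order $\leq1$. Let $\ell$ be an ample class on $E$. It is enough to show that
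\[
\bigoplus_{i=0}^3H^{k-2i}(\Sigma)(-i)\longrightarrow H^k(E),\qquad(\alpha_i)\longmapsto\sum_i\ell^i f^*\alpha_i,
\]
is surjective.

The rational cohomology of $\PP^1$, or of a smooth quadric threefold, is spanned by the powers of an ample class. By proper base change, $\ell^i$ defines a surjection $\Q_\Sigma\to R^{2i}f_*\Q$. This identifies the target with $\Q_\Sigma$ for $i=0,1$ and with $\Q_\Delta$ for $i=2,3$. The other direct images vanish. The Leray spectral sequence of $f$ lives in even bidegrees, so it degenerates. Finally, $H^*(\Sigma)\to H^*(\Delta)$ is surjective, since it sends $\alpha\otimes1+1\otimes\alpha$ to $2\alpha$. The classes $\ell^if^*\alpha$ thus span each graded piece of the Leray filtration.
\end{proof}

\begin{pr}\label{upper} {\rm({\bf The upper bound})}
The Hodge structure $H^*(\tM)$ has order $\leq5$. In particular, $\tM$ has no odd cohomology. Moreover, $H^2(\tM)$ is the direct sum of $T$ and of copies of $\Q(-1)$.
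\end{pr}

\begin{proof}
By Poincar\'e duality, it is enough to treat $H^k(\tM)$ for $k\leq10$. Since $\tM\setminus E=M^s$, we have exact sequences of mixed Hodge structures
\[
H^k_c(M^s)\xrightarrow{u}H^k(\tM)\to H^k(E),\qquad
H^{20-k}(E)^\vee(-10)\to H^k(\tM)\xrightarrow{\rho}H^k(M^s).
\]
Consider the filtration $0\subset\im u\cap\ker\rho\subset\im u\subset H^k(\tM)$. Its graded pieces are a subquotient of $H^{20-k}(E)^\vee(-10)$, the group $H^k_!(M^s)$, and a substructure of $H^k(E)$. By semisimplicity, $H^k(\tM)$ is their direct sum. The first assertion now follows from Lemmata \ref{stable} and \ref{exc}.

For $k=2$, all three pieces have order $\leq1$, because the top cohomology $H^{18}(E)$ is of Tate type. So $H^2(\tM)$ is a sum of copies of $T$ and of $\Q(-1)$. As $h^{2,0}(\tM)=1$, there is exactly one copy of $T$.
\end{proof}

\subsection{The lower bound}

The next statement also follows from the Decomposition Theorem for $\tM\to M$, as in \cite[\S4.1]{dCRS}. We prove it directly.

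\begin{pr}\label{lower} {\rm({\bf The lower bound})}
There is an injective morphism of Hodge structures $H^8(\Sigma)(-1)\to H^{10}(\tM)$. In particular, if $M'=S^{[2]}$, then $H^{10}(\tM)$ contains $(\Sym^2\Sym^2T)(-1)$.
\end{pr}

\begin{proof}
For $\alpha\in H^8(\Sigma)$, multiply $f^*\alpha\in H^8(E)$ by the class of $E$ in $H^2_E(\tM)$, and let $\varphi(\alpha)\in H^{10}(\tM)$ be the image of the product. The restriction of $\varphi(\alpha)$ to $E$ is $[E]_{|E}\cdot f^*\alpha$. By Fact \ref{og}.(2),
\[
\int_{\tM}\varphi(\alpha)\varphi(\beta)=\int_E[E]_{|E}\cdot f^*(\alpha\beta)=-2\int_\Sigma\alpha\beta .
\]
The last pairing is non-degenerate, since $\Sigma$ is a finite quotient of a smooth projective eightfold. So $\varphi$ is injective. If $M'=S^{[2]}$, then the Hilbert--Chow morphism gives $\Sym^2T\subset H^4(M')$, and we have $\Sym^2H^4(M')\subset H^8(\Sigma)$.
\end{proof}

\section{The highest weights}\label{weights}

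In this section we turn the two bounds into conditions on the $\mu$ with $m_\mu>0$. These multiplicities are deformation invariants, so we are free to choose $S$ and $v'$.

\subsection{A very general K3 surface}

Let $S$ be a very general polarized K3 surface of genus two, so that $\dim T=21$, and let $v'=(1,0,-1)$. Set $\s:=\mathfrak{so}(T)$, and let $w\in\s_\C$ be the operator that acts on $T^{p,q}$ by $p-q$.

We use the standard fact that no proper rational Lie subalgebra of $\s$ contains $w$ in its complexification. Indeed, as the period moves in a non-empty open set, $w$ sweeps out an open subset of an adjoint orbit of $SO(T_{\mathbb R})$, and such a subset spans the simple Lie algebra $\s_\C$. So each of the countably many proper rational subalgebras excludes only a nowhere dense set of periods.

By Proposition \ref{upper}, the space $V$ attached to $\tM$ is the orthogonal sum of $T$ and of a space of Hodge classes. The Beauville--Bogomolov form on $T$ is rational and annihilated by $w$, so it is annihilated by $\s$. Extending by zero, we get an inclusion $\s\subset\g$. By Fact \ref{llv}.(1), the algebra $\s$ preserves each $H^k(\tM)$, and $w$ acts on $H^{p,q}(\tM)$ by $p-q$.

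\begin{lm}\label{smod}
The $\s$-module $H^*(\tM)$ embeds into a direct sum of modules $T^{\otimes k}$ with $k\leq5$, and it contains $\Sym^2\Sym^2T$.
\end{lm}

\begin{proof}
Up to Tate twists, Propositions \ref{upper} and \ref{lower} give such embeddings as morphisms of Hodge structures. They commute with $w$, which acts by $p-q$ on all the spaces involved. The elements of $\s$ that commute with a given rational linear map form a rational subalgebra. So the embeddings commute with $\s$.
\end{proof}

\subsection{Restrictions on the highest weights}

\begin{pr}\label{hw}
Every $\mu$ with $m_\mu>0$ is a partition of an integer $\leq5$. At least one of the partitions $(2,2)$, $(3,2)$, $(2,2,1)$ has $m_\mu>0$.
\end{pr}

\begin{proof}
Choose mutually orthogonal hyperbolic pairs $(e_i,e_{-i})$ in $V_\C$, for $1\leq i\leq r$, with the first ten in $T_\C$. They define Cartan subalgebras of $\g_\C$ and of $\s_\C$. Restricting a weight from $\g_\C$ to $\s_\C$ amounts to keeping its first ten coordinates.

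Let $m_\mu>0$. By Lemma \ref{smod}, $(\mu_1,\dots,\mu_{10})$ is a weight of some $T_\C^{\otimes k}$ with $k\leq5$. Its entries are thus integers with sum at most $5$. Since $\mu$ is dominant, $\mu_6$ and all the later entries vanish. This proves the first assertion.

If the second assertion fails, then every $\mu$ with $m_\mu>0$ has $\mu_2\leq1$. Such a $V_\mu$ is a summand of some $\Sym^aV_\C\otimes\wedge^bV_\C$. As an $\s_\C$-module, this product is a sum of modules $\Sym^iT_\C\otimes\wedge^jT_\C$. The irreducible summands of $\Sym^iT_\C$ have highest weights of the form $(l,0,\dots,0)$. Each highest weight of $\Sym^iT_\C\otimes\wedge^jT_\C$ is the sum of one of these and of a weight of $\wedge^jT_\C$, so its second entry is at most $1$. But $\Sym^2\Sym^2T_\C$ contains the highest weight vector
\[
(e_1^2)\cdot(e_2^2)-(e_1e_2)\cdot(e_1e_2),
\]
of weight $(2,2)$. This contradicts Lemma \ref{smod}.
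\end{proof}

\section{Proofs of Theorems A, B and C}

We prove Theorem C first. The other two theorems are obtained from it by expanding Schur functors.

\subsection{Proof of Theorem C}

We may take for $X$ the manifold $\tM$ of \S\ref{weights}. It has no odd cohomology by Proposition \ref{upper}, so (\ref{saleq}) holds. By Fact \ref{og}.(3), we have $N\geq26$.

Let $\mu\neq(5)$ be a partition of an integer $|\mu|\leq5$. Then $c(\mu)=|\mu|N+\sum_i\mu_i(\mu_i-2i)$. In the last sum, the first term is at most $8$, and every other non-zero term is at most $-3$. So $c(\mu)\leq4N+8$ if $\mu_2=0$, and $c(\mu)\leq5N+5$ in all cases. It follows that
\begin{equation}\label{pos}
\delta(\mu)\geq5(N^2-25N-24)>0 .
\end{equation}
Since $m_{(5)}=1$ and $c((5))=5N+15$, equation (\ref{saleq}) reads
\begin{equation}\label{balance}
\sum_{\mu\neq(5)}m_\mu\,\delta(\mu)\dim V_\mu=5\,(72+25N-N^2)\dim V_{(5)} .
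\end{equation}
By Proposition \ref{hw} and (\ref{pos}), every $\mu$ with $m_\mu>0$ contributes a positive term to the left-hand side, and one of these $\mu$ is $(2,2)$, $(3,2)$ or $(2,2,1)$. The right-hand side is negative for $N\geq28$, so $N$ is $26$ or $27$. Weyl's dimension formula gives the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|rr|rr|}
\hline
&&&\multicolumn{2}{c|}{N=26}&\multicolumn{2}{c|}{N=27}\\
\mu&c(\mu)&\dim V_\mu&\dim&\delta&\dim&\delta\\
\hline
(5)&5N+15&\binom{N+4}{5}-\binom{N+2}{3}&139230&-230&166257&-90\\
(2,2)&4N-4&\frac{(N-3)N(N+1)(N+2)}{12}&37674&850&43848&1014\\
(3,2)&5N-1&\frac{(N-3)(N-1)N(N+2)(N+4)}{24}&523250&154&631098&294\\
(2,2,1)&5N-9&\frac{(N-4)(N-1)N(N+1)(N+2)}{24}&450450&346&546273&486\\
\hline
\end{array}
\]

If $N=27$, then the right-hand side of (\ref{balance}) is less than $15\cdot10^6$, while each of the last three rows has $\delta(\mu)\dim V_\mu>44\cdot10^6$. Hence $N=26$, that is, $b_2=24$. The right-hand side is then
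\[
139230\cdot230=32022900=37674\cdot850 .
\]
Each of $(3,2)$ and $(2,2,1)$ would contribute more than $80\cdot10^6$. So $(2,2)$ occurs, and one copy of it accounts for the whole right-hand side. Therefore $m_{(2,2)}=1$, and $m_\mu=0$ for all $\mu$ other than $(5)$ and $(2,2)$. \qed

\subsection{Proof of Theorem A}

Contraction with the quadratic form gives the standard decompositions
\[
\Sym^5V_\C\simeq V_{(5)}\oplus\Sym^3V_\C,\qquad \Sch_{(2,2)}V_\C\simeq V_{(2,2)}\oplus\Sym^2V_\C .
\]
The second is the splitting of a curvature tensor into its Weyl and Ricci parts. Two rational $\g$-modules that are isomorphic over $\C$ are isomorphic over $\Q$. So Theorem C gives an isomorphism of rational $\g$-modules
\begin{equation}\label{hs}
H^*(X)\oplus(\Sym^3V)\tw2\oplus(\Sym^2V)\tw3\simeq\Sym^5V\oplus(\Sch_{(2,2)}V)\tw1 .
\end{equation}
The twists center every term in degree $10$. By Fact \ref{llv}.(1), they make (\ref{hs}) an isomorphism of graded Hodge structures. Since $b_2=24$, this determines all the Hodge numbers. To evaluate them by hand, we use the identity
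\begin{equation}\label{s22}
\begin{aligned}
\Sch_{(2,2)}(A+B)={}&\Sch_{(2,2)}A+\Sch_{(2,1)}A\cdot B+\Sym^2A\cdot\Sym^2B\\
&+\wedge^2A\cdot\wedge^2B+A\cdot\Sch_{(2,1)}B+\Sch_{(2,2)}B .
\end{aligned}
\end{equation}

Let $[i,j]:=(x^i+x^{i-2}+\dots+x^{-i})(y^j+y^{j-2}+\dots+y^{-j})$ be the irreducible characters of $SL_2\times SL_2$. Then $\sum\dim V^{p,q}\,x^{p-1}y^{q-1}=A+B$, where $A=[1,1]$ and $B$ is trivial of dimension $22$. We have
\[
\begin{aligned}
\Sym^kA&=[k,k]+\Sym^{k-2}A,&\Sch_{(2,1)}A&=[3,1]+[1,3]+[1,1],\\
\wedge^2A&=[2,0]+[0,2],&\Sch_{(2,2)}A&=[4,0]+[0,4]+[2,2]+[0,0].
\end{aligned}
\]
The character of $V_{(5)}$ is thus $\sum_{k=0}^5\dim(\Sym^{5-k}B)\,[k,k]$, which is
\[
[5,5]+22\,[4,4]+253\,[3,3]+2024\,[2,2]+12650\,[1,1]+65780\,[0,0].
\]
By (\ref{s22}), the character of $V_{(2,2)}$ is
\[
\begin{aligned}
&[4,0]+[0,4]+22\,([3,1]+[1,3])+231\,([2,0]+[0,2])\\
&\qquad+253\,[2,2]+3542\,[1,1]+19481\,[0,0].
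\end{aligned}
\]
The number $h^{p,q}(X)$ is the coefficient of $x^{p-5}y^{q-5}$ in the sum of these two characters. We find $h^{2j,0}=1$ for $0\leq j\leq5$, and
\[
\begin{aligned}
h^{1,1}&=h^{3,1}=22,&h^{3,3}&=22+2024+253=2299,\\
h^{5,1}&=22+1=23,&h^{5,3}&=2299+1+231=2531,\\
h^{2,2}&=1+253=254,&h^{4,4}&=254+12650+44+3542=16490,\\
h^{4,2}&=254+22=276,&h^{5,5}&=2299+65780+2+462+19481=88024 .
\end{aligned}
\]
The others follow from the symmetries $h^{p,q}=h^{q,p}=h^{10-p,q}$ of the character. Adding along $p+q=k$ gives the Betti numbers. \qed

\subsection{Proof of Theorem B}

The irreducible holomorphic symplectic manifolds $X$ and $\tM$ are birational. So $X$ is of $OG10$-type and $H^2(X)\simeq H^2(\tM)$ \cite{Hu}. By Proposition \ref{upper} and the equality $b_2=24$, we get $H^2(X)\simeq H^2(S)\oplus\Q(-1)^{\oplus2}$. In other words, as graded Hodge structures,
\[
V\simeq H^*(S)\oplus\Q\tw1^{\oplus2}.
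\]
We expand (\ref{hs}) in the Grothendieck group of graded polarizable Hodge structures. Let $s_\lambda$ be the class of $\Sch_\lambda(H^*(S))\langle|\lambda|-5\rangle$. Using (\ref{s22}) with $\dim B=2$ for the second line, we find
\[
\begin{aligned}
\Sym^5V-(\Sym^3V)\tw2&=s_5+2(s_4+s_3+s_2+s_1+s_0),\\
(\Sch_{(2,2)}V)\tw1&=s_{2,2}+2s_{2,1}+3s_2+s_{1,1}+2s_1+s_0,\\
(\Sym^2V)\tw3&=s_2+2s_1+3s_0 .
\end{aligned}
\]
Hence
\[
H^*(X)=s_5+2s_4+s_{2,2}+2s_3+2s_{2,1}+(s_2+s_{1,1})+3s_2+2s_1 .
\]
Here $s_2+s_{1,1}$ is the class of $[S\otimes S]\tw3$. By semisimplicity, this equality of classes gives the isomorphism in Theorem B. \qed

\section{Appendix: Markman's lemma}\label{app}

For completeness we prove Lemma \ref{mark}. The argument is a shortened form of Markman's blow up computation \cite[\S2]{Ma}.

Let $\sigma:\widehat Y\to Y$ be the blow up of $Z$, let $\iota:D\to\widehat Y$ be the exceptional divisor, and set $d:=c_1(\OO_D(D))$. Let $L_0$ and $L_2$ be the pull-backs to $D$ of the line bundles $\ker({a_0}_{|Z})$ and $\mathrm{coker}({a_1}_{|Z})$, and let $l_0,l_2$ be their first Chern classes.

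Near a point of $Z$, the complex is the sum of an acyclic complex and of $\OO\xrightarrow{x}\OO^m\xrightarrow{y}\OO$. The entries of $x$, and also those of $y$, generate the ideal of $Z$. On $\widehat Y$, each of $x$ and $y$ is therefore a local equation of $D$ times a nowhere vanishing vector. So the saturation $B$ of the image of $\sigma^*a_0$ and the kernel $B'$ of $\sigma^*a_1$ are subbundles $B\subset B'\subset\sigma^*A^1$. The quotient $G:=B'/B$ is a vector bundle of rank $m-2$. Moreover, $B/\sigma^*A^0=\iota_*L_0(D)$, and the cokernel of $\sigma^*a_1$ is $\iota_*L_2$. In $K$-theory, we get
\begin{equation}\label{kth}
\sigma^*(A^1-A^0-A^2)=G+\iota_*L_0(D)-\iota_*L_2 .
\end{equation}

By Riemann--Roch for the divisor $D$ \cite[\S15.3]{Fu}, the total Chern class of $\iota_*L_0(D)-\iota_*L_2$ is $1+\iota_*\gamma$, where $\gamma$ is the power series in $d,l_0,l_2$ defined by
\[
1+d\gamma=\Big(1+\frac d{1+l_0}\Big)\Big(1-\frac d{1+l_2}\Big).
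\]
Take $c_m$ in (\ref{kth}) and apply $\sigma_*$. Since $c_m(G)=0$, we obtain $c_m(A^1-A^0-A^2)=\lambda[Z]$, where $\lambda$ is the integral of $\gamma\cdot c(G)$ over a fiber $\PP^{m-1}$ of $D\to Z$.

On this fiber, $l_0=l_2=0$, and $\gamma=-d$ is the hyperplane class. The left-hand side of (\ref{kth}) is trivial there, so $c(G)=(1-d^2)^{-1}$. As $m$ is even,
\[
\lambda=\int_{\PP^{m-1}}\frac{-d}{1-d^2}=1 .
\]
This proves the lemma. \qed

\end{document}
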